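\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bu}{\mbox{\upshape\texttt{B\"uchi}}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\parg}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{B\"uchi Objectives in Countable MDPs: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kiefer, Mayr, Shirmohammadi and Totzke answered a question of T.\,P.~Hill by constructing a countable Markov decision process in which a B\"uchi objective has value~$1$, although every Markov strategy satisfies it with probability~$0$. We give a simpler proof of this theorem. Our counterexample is designed so that a linear inequality between the probabilities of death and of success carries through a short induction. We also give a short proof of their matching upper bound, that a step-counter and one bit of memory always suffice, by a reduction to a safety objective.
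\end{abstract}

\section{Introduction}

\noindent\textbf{Background.}
In a Markov decision process (MDP), a controller and chance together produce an infinite path in a directed graph. Under a \emph{B\"uchi objective}, the controller wins if this path meets a set~$F$ of goal states infinitely often. When the graph is countably infinite, optimal strategies may fail to exist, and no finite amount of memory is enough for $\eps$-optimal play in general~\cite{KMSW17}. The simplest kind of infinite memory is a step-counter. Strategies that consult only this counter and the current state are called \emph{Markov}.

\parg{Hill's problem.}
Hill~\cite{Hill79} proved that $\eps$-optimal Markov strategies exist when there are finitely many controlled states, and asked whether this restriction can be dropped; see also~\cite{Hill99}. Kiefer, Mayr, Shirmohammadi and Totzke~\cite{KMST19} showed that it cannot, and that one additional bit of memory repairs the statement. Their upper bound was later extended to parity objectives~\cite{KMST20}, to $\limsup$ threshold objectives~\cite{MM22} and to concurrent games~\cite{KMST25}. The lower bound is also the subject of a recent journal article~\cite{KMST26}. We did not have access to the proofs in that article, so our comparisons refer to the full version of~\cite{KMST19}.

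The counterexample in~\cite{KMST19} is a chain of binary trees. Its main difficulty is to show that, under every memoryless strategy, the probability~$d$ of dying in a tree is at least a constant times the probability~$t$ of getting through it with a visit to~$F$. This is deduced from the invariant
\[
1-d\ \le\ \Bigl(1-\frac{1}{n^2+1}\Bigr)^{(t+t^2/2)\,k^2/30}
\]
for the subtrees of height~$k$ in the $n$-th tree. The induction step requires a series of second-order estimates for the exponential function.

\parg{Our contributions.}
We prove the lower bound at full strength (Theorem~\ref{thm:lower}) with different trees. They are wide, each subtree is available only rarely, and the risks decrease geometrically with the depth. The invariant then becomes
\[
d\ \ge\ r\,t,
\]
where $r$ is a parameter of the subtree. Thus the inequality we want is itself inductive, and the only estimate it needs is a slightly sharpened union bound (Lemma~\ref{lem:union}).

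The overall plan is due to~\cite{KMST19}. This includes the chain of trees entered with probabilities $1/n$, the pattern of a coin, a choice and a risk before each subtree, the comparison of $d$ with~$t$, the strategy that stops after the first goal, and the padding that makes the step-counter useless. What is new is the shape and the probabilities of the trees, and their analysis.

We also reprove the upper bound (Theorems~\ref{thm:acyclic} and~\ref{thm:general}). From~\cite{KMST19} we take the division of runs into phases by nested finite sets, and the use of the bit for the parity of the phase. A single safety objective then replaces the sequence of total-reward problems, the proof that their solutions fit together, and the separate treatment of infinite branching. All proofs below rely only on basic probability theory.

\section{Preliminaries}

\noindent\textbf{Markov decision processes.}
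An MDP~$\M$ is a directed graph on a countable set~$S$ of states, each of which has a successor. Every state is either \emph{controlled} or \emph{random}, and each random state carries a probability distribution on its successors. A \emph{run} is an infinite path. If the graph has no cycle, $\M$ is \emph{acyclic}; a run then never repeats a state.

\parg{Strategies.}
A \emph{strategy}~$\sigma$ maps each finite path ending in a controlled state to a distribution on the successors of that state. Together with an initial state~$s$, it determines a probability measure $\Prob_{s,\sigma}$ on runs. We call $\sigma$ an \emph{MR-strategy} if the distribution depends on the current state alone, and an \emph{MD-strategy} if in addition it does not randomize. For a \emph{Markov} strategy, which may randomize, the distribution depends only on the current state and the number of steps so far.

A \emph{deterministic 1-bit} strategy stores a bit with a fixed initial value. The current state and bit determine the next value of the bit and, at controlled states, the successor. If both may also depend on the number of steps, the strategy is \emph{deterministic 1-bit Markov}.

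\parg{Objectives and values.}
An \emph{objective} is a measurable set~$\varphi$ of runs. The \emph{value} of~$s$ is $\val_\varphi(s)=\sup_\sigma\Prob_{s,\sigma}(\varphi)$. A strategy is \emph{$\eps$-optimal from~$s$} if it attains at least $\val_\varphi(s)-\eps$, and \emph{optimal} if this holds with $\eps=0$. For $F,X\subseteq S$, the objective $\Bu(F)$ consists of the runs with infinitely many visits to~$F$, and the \emph{safety} objective $X^\omega$ consists of the runs that lie entirely in~$X$.

\section{The Lower Bound}

\begin{theorem}[\cite{KMST19}]\label{thm:lower}
There are an acyclic MDP~$\M$ with at most two successors per state, a state~$s_0$ and a set~$F$ of states with the following properties.
\begin{enumerate}
\item Every Markov strategy~$\sigma$ has $\Prob_{s_0,\sigma}(\Bu(F))=0$.
\item For each $\eps>0$, some deterministic 1-bit strategy~$\sigma_\eps$ has $\Prob_{s_0,\sigma_\eps}(\Bu(F))\ge1-\eps$. In particular, $s_0$ has value~$1$.
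\end{enumerate}
\end{theorem}

\noindent\textbf{The construction.}
Let $\bot_1\to\bot_2\to\cdots$ be an infinite path of non-goal states. A run \emph{dies} when it moves to~$\bot_1$. Fix an integer $n\ge2$ and write
\[
p=1/n,\qquad q=1-p .
\]
For $0<r\le1$ we define a finite gadget, the \emph{box} $B_n(r)$, shown in Figure~\ref{fig:box}. It has a \emph{toll}~$f$ and a \emph{body}.
\begin{itemize}
\item If $r\le p$, then $f=r$ and the body is a single goal state.
\item If $r>p$, then $f=p^2r$ and the body consists of $2n$ disjoint copies of $B_n(qr)$ in series, the exit of each leading to the entry of the next.
\end{itemize}
The recursion terminates because $q<1$.

From the entry of the box, a run moves with probability~$p$ to a controlled state~$c$, and otherwise to the start of a \emph{bypass} $b_1\to b_2\to\dots\to b_\ell$. At~$c$ the controller either \emph{declines}, moving to~$b_2$, or \emph{accepts}, moving to a state~$w$. At~$w$ the run dies with probability~$f$ and otherwise enters the body. Both the body and the bypass lead to the exit of the box. The states~$c$ of the boxes are the only controlled states.

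Inductively, all paths through the body have the same number~$m$ of states, and we take $\ell=m+2$. Then all paths from the entry to any given state of the box have the same length.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,
  rnd/.style={draw,circle,minimum size=8mm,inner sep=0pt},
  ctl/.style={draw,rectangle,minimum size=7mm}]
\node[rnd] (en) at (0,0) {in};
\node[rnd] (b1) at (2,0) {$b_1$};
\node[rnd] (b2) at (4.5,0) {$b_2$};
\node (dd) at (6.7,0) {$\cdots$};
\node[rnd] (bl) at (8.9,0) {$b_\ell$};
\node[rnd] (ex) at (11,0) {out};
\node[ctl] (c) at (2,-1.7) {$c$};
\node[rnd] (w) at (4.5,-1.7) {$w$};
\node[draw,dashed,rounded corners,minimum width=28mm,minimum height=8mm]
  (body) at (7.9,-1.7) {body};
\node[rnd] (bot) at (4.5,-3.2) {$\bot_1$};
\draw[->] (en) -- node[above] {$q$} (b1);
\draw[->] (en) -- node[below left] {$p$} (c);
\draw[->] (b1) -- (b2);
\draw[->] (b2) -- (dd);
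\draw[->] (dd) -- (bl);
\draw[->] (bl) -- (ex);
\draw[->] (c) -- node[above,sloped] {\small decline} (b2);
\draw[->] (c) -- node[below] {\small accept} (w);
\draw[->] (w) -- node[above] {$1-f$} (body);
\draw[->] (w) -- node[right] {$f$} (bot);
\draw[->] (body.east) -- (ex);
\end{tikzpicture}
\caption{The box $B_n(r)$. The body is a goal state or a series of $2n$ copies of $B_n(qr)$.}
\label{fig:box}
\end{figure}

The MDP~$\M$ consists of the boxes $B_2(1),B_3(1),B_4(1),\dots$ in series, together with the states~$\bot_i$. We let $s_0$ be the entry of $B_2(1)$ and $F$ the set of all goal states.

A run \emph{succeeds} in a box if it visits a goal state of the box and reaches the exit. Given a box and a strategy, let $d$ and~$t$ be the probabilities that a run from the entry dies in the box and succeeds in it, respectively. These events are disjoint and both require a visit to~$c$, so
\begin{equation}\label{eq:rare}
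d+t\le p .
\end{equation}

\parg{The idea.}
Think of $d/t$ as the price of success. A memoryless strategy that tries several boxes of a body pays for the later ones even when an earlier one has succeeded. Because of this waste, a toll of only $p^2r$ raises its price from $qr$ to~$r$, that is, by~$pr$. A strategy that remembers its success wastes nothing and feels only the tolls. Along a nested sequence of boxes these add up to at most $p^2(1+q+q^2+\cdots)+p=2p$. So the price in $B_n(1)$ should be at least~$1$ without memory, and $O(1/n)$ with one bit. Lemmas~\ref{lem:bit} and~\ref{lem:MR} confirm this.

\parg{One bit succeeds.}
The \emph{thrifty} strategy in a box accepts at every controlled state until it has visited a goal state, and declines from then on.

\begin{lemma}\label{lem:bit}
For the thrifty strategy in $B_n(r)$, the probability $h=d+t$ satisfies
\[
h\ge p/2\qquad\text{and}\qquad d\le(1+2r)\,p\,h .
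\]
\end{lemma}

\begin{proof}
The strategy cannot die after visiting a goal state, so $h$ is the probability of dying or visiting a goal state. We use induction along the definition of the boxes. If $r\le p$, then $h=p$ and $d=pr\le ph$.

Otherwise, let $d',h'$ be the corresponding probabilities for $B_n(qr)$. A run that starts in the body enters the $(i+1)$-st copy without having seen a goal state with probability $(1-h')^i$. Hence, with $A=\sum_{i=0}^{2n-1}(1-h')^i$,
\[
h=p\bigl(f+(1-f)Ah'\bigr),\qquad d=p\bigl(f+(1-f)Ad'\bigr).
\]
Since $h'\ge\frac1{2n}$, the number $Ah'=1-(1-h')^{2n}$ lies in $[\frac12,1]$. Thus $h\ge pAh'\ge p/2$. These two inequalities and the induction hypothesis $d'\le(1+2qr)ph'$ give
\[
d\ \le\ pf+pAd'\ \le\ 2h\cdot p^2r+(1+2qr)\,p\,h\ =\ (1+2r)\,p\,h. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, item 2]
By Lemma~\ref{lem:bit} and~\eqref{eq:rare}, the thrifty strategy in $B_n(1)$ has $d\le3/n^2$ and $h\ge1/(2n)$. Choose $N\ge2$ with $\sum_{n\ge N}3/n^2\le\eps$. Let $\sigma_\eps$ decline in $B_n(1)$ for $n<N$ and play the thrifty strategy in $B_n(1)$ for $n\ge N$. One bit, initially~$1$, is enough: set it to~$0$ at the entry of each $B_n(1)$ with $n\ge N$, set it to~$1$ at goal states, and accept exactly when it is~$0$.

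The run dies with probability at most~$\eps$. For each $k\ge N$, the probability that it never dies and sees no goal state from $B_k(1)$ onwards is at most $\prod_{n\ge k}(1-\frac1{2n})=0$. So almost every run that does not die is in $\Bu(F)$.
\end{proof}

\parg{MR-strategies fail.}
The waste mentioned above is measured by the following inequality. It improves the union bound by the factor~$q$, at an additive cost of~$p^2$.

\begin{lemma}\label{lem:union}
If $g_1,\dots,g_k\in[0,p]$, then $\ 1-\prod_i(1-g_i)\le p^2+q\sum_i g_i$.
\end{lemma}

\begin{proof}
Both sides are affine in each~$g_i$ separately, so we may assume that $j$ of the $g_i$ equal~$p$ and the others vanish. For $j=0$ the left side is~$0$. For $j\ge1$ it is
\[
p+pq+\dots+pq^{j-1}\ \le\ p+(j-1)pq\ =\ p^2+q\cdot jp. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:MR}
Every MR-strategy in $B_n(r)$ satisfies $d\ge rt$.
\end{lemma}

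\begin{proof}
Let $\bar d$ and $\bar t$ be the probabilities of death and of success for a run that starts in~$w$. Multiplying them by the probability of reaching~$w$ gives $d$ and~$t$, so it suffices to show $\bar d\ge r\bar t$. We use induction again. If $r\le p$, then $\bar d=r\ge r\bar t$.

Otherwise, let $d_i,t_i$ be the probabilities for the $i$-th copy of $B_n(qr)$ in the body; they may differ between copies. Put $g_i=t_i/(1-d_i)$. By~\eqref{eq:rare} we have $t_i\le p-d_i\le p(1-d_i)$, so $g_i\le p$. The induction hypothesis yields
\[
\frac1{1-d_i}\ =\ 1+\frac{d_i}{1-d_i}\ \ge\ 1+qr\,g_i .
\]
As the strategy is memoryless, a run from~$w$ reaches the exit with probability
\[
a\ =\ 1-\bar d\ =\ (1-p^2r)\prod_i(1-d_i).
\]
Likewise, it reaches the exit without seeing a goal state with probability
\[
a-\bar t\ =\ (1-p^2r)\prod_i(1-d_i-t_i)\ =\ a\prod_i(1-g_i).
\]
Thus $\bar t/a=1-\prod_i(1-g_i)$. Using Lemma~\ref{lem:union} in the last step, we obtain
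\[
\frac1a\ \ge\ (1+p^2r)\prod_i(1+qr\,g_i)\ \ge\ 1+r\Bigl(p^2+q\sum_ig_i\Bigr)\ \ge\ 1+\frac{r\bar t}{a}.
\]
Multiplying by~$a$ gives $\bar d=1-a\ge r\bar t$.
\end{proof}

\parg{Markov strategies fail.}
It remains to sum over the boxes of the chain.

\begin{proof}[Proof of Theorem~\ref{thm:lower}, item 1]
Each controlled state of~$\M$ can be reached from~$s_0$ at only one time. A Markov strategy therefore induces the same measure on runs from~$s_0$ as some MR-strategy. For this MR-strategy, let $x_n$ be the probability of reaching the entry of $B_n(1)$, and let $d_n,t_n$ be the probabilities $d,t$ for that box. By Lemma~\ref{lem:MR}, the expected number of boxes $B_n(1)$ in which the run succeeds is
\[
\sum_nx_nt_n\ \le\ \sum_nx_nd_n\ \le\ 1,
\]
because a run dies at most once. So this number is almost surely finite. But a run in $\Bu(F)$ never dies and, the boxes being finite, succeeds in infinitely many of them.
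\end{proof}

The consequence for parity objectives drawn in~\cite{KMST19} also follows. Here the states have colors, and a run wins if the largest color that it sees infinitely often is even.

\begin{corollary}[\cite{KMST19}]
There are an acyclic MDP with colors $\{1,2,3\}$ and an initial state from which a deterministic 1-bit strategy wins almost surely, while every Markov strategy loses almost surely.
\end{corollary}

\begin{proof}
Change the boxes so that $w$ leads to the body through one of two new states: with probability~$f$ through a state of color~$3$, and otherwise through a state of color~$1$. Lengthen the bypasses to match. Give color~$2$ to the goal states and color~$1$ to all remaining states. Markov strategies again reduce to MR-strategies.

Consider an MR-strategy, or the 1-bit strategy that is thrifty in each $B_n(1)$. The passages through the boxes $B_n(1)$ are independent. Color~$3$ occurs in $B_n(1)$ with the former probability of death~$d_n$, and color~$2$ occurs without color~$3$ with the former probability of success~$t_n$. By the two Borel--Cantelli lemmas, the strategy wins almost surely if $\sum_nd_n<\infty$ and $\sum_nt_n=\infty$, and it loses almost surely otherwise. Lemma~\ref{lem:MR} rules out this condition for MR-strategies. The 1-bit strategy meets it, since $d_n\le3/n^2$ and $d_n+t_n\ge1/(2n)$.
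\end{proof}

\section{The Upper Bound}

We divide runs into phases, each of which ends with a visit to~$F$, and we confine each phase to a finite set of states. In an acyclic MDP, a run that respects these confinements must complete every phase. Respecting them is a safety objective, so the controller needs to remember only the number of the phase. Each state will be permitted in at most two consecutive phases, and therefore the parity of this number is enough.

\begin{theorem}[\cite{KMST19}]\label{thm:acyclic}
Let $\M$ be an acyclic countable MDP, let $F,I\subseteq S$ with $I$ finite, and let $\eps>0$. Then some deterministic 1-bit strategy is $\eps$-optimal for $\Bu(F)$ from all states in~$I$.
\end{theorem}

We need a standard fact about safety objectives (cf.~\cite{KMSW17,Puterman}), whose proof we include.

\begin{lemma}\label{lem:safety}
Let $X$ be a set of states of an MDP such that each controlled state in~$X$ has only finitely many successors in~$X$. Then some MD-strategy is optimal for $X^\omega$ from every state.
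\end{lemma}

\begin{proof}
The value function~$v$ vanishes outside~$X$. Hence each controlled state in~$X$ has a successor of maximal value. Let the strategy choose such a successor, and an arbitrary one outside~$X$. By conditioning on the first step, the value of any state in~$X$ is at most the expected value of the next state under this strategy. For the resulting run $x_0x_1\cdots$, induction on~$k$ gives
\[
v(x_0)\ \le\ \mathcal{E}\bigl(v(x_k)\cdot\mathbf 1_{\{x_0,\dots,x_k\in X\}}\bigr)\ \le\ \Prob(x_0,\dots,x_k\in X).
\]
Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Write $\varphi=\Bu(F)$. As $\eps$ is arbitrary, it suffices to find a $3\eps$-optimal strategy. For each $s\in I$ take any strategy~$\sigma_s$ that is $\eps$-optimal from~$s$, and define a finite measure on runs by $\mu(E)=\sum_{s\in I}\Prob_{s,\sigma_s}(E\cap\varphi)$.

\parg{The finite sets.}
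Put $K_{-1}=K_0=\emptyset$. For $i=1,2,\dots$ choose first a finite set $L_i\supseteq K_{i-1}$ and then a finite set $K_i\supseteq L_i$, so that each of the following conditions fails on a set of runs of $\mu$-measure at most $\eps2^{-i}$.
\begin{itemize}
\item[(a$_i$)] Up to its last visit to $K_{i-1}$, if there is one, the run stays in~$L_i$.
\item[(b$_i$)] Up to and including its first visit to $F\setminus L_i$, the run stays in~$K_i$.
\end{itemize}
To see that this is possible, note that by acyclicity every run in~$\varphi$ visits $K_{i-1}$ only finitely often and does visit $F\setminus L_i$. So each condition concerns a finite prefix of the run. As the set being chosen increases to~$S$, the measure of the runs that violate the condition tends to~$0$.

Call a run \emph{good} if it is in~$\varphi$ and satisfies all these conditions. For $s\in I$ we have
\begin{equation}\label{eq:good}
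\Prob_{s,\sigma_s}(\text{good})\ \ge\ \Prob_{s,\sigma_s}(\varphi)-2\eps\ \ge\ \val_\varphi(s)-3\eps .
\end{equation}

\parg{The safety objective.}
Let $\M'$ be the MDP on $S\times\{1,2,\dots\}$ whose first component moves as in~$\M$. The second component is the \emph{phase}. On leaving $(s,i)$, it becomes $i+1$ if $s\in F\setminus L_i$, and remains~$i$ otherwise. Every run of~$\M$ has a unique \emph{lift} to~$\M'$ starting in phase~$1$, and so strategies can be transferred between the two MDPs. Define
\[
X=\{(s,i)\mid s\in K_i\setminus K_{i-2}\}.
\]

\emph{If the lift of a run stays in~$X$, then the run is in~$\varphi$.} Indeed, $K_i$ is finite and $\M$ is acyclic, so every phase ends, and it ends with a visit to~$F$.

\emph{The lift of a good run stays in~$X$.} Let $\tau_i$ be the time of the first visit to $F\setminus L_i$, and let $\tau_0=-1$. From (b$_i$) and $K_i\subseteq L_{i+1}$ we get $\tau_i<\tau_{i+1}$. So phase~$i$ occupies the times in $(\tau_{i-1},\tau_i]$, and by (b$_i$) the run is in~$K_i$ at these times. It is also outside $K_{i-2}$ at these times. For $i=1$ this is trivial. For $i\ge2$ it follows from (a$_{i-1}$), because the state at time $\tau_{i-1}$ is not in $L_{i-1}$.

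Since the sets $K_i$ are finite, Lemma~\ref{lem:safety} provides an MD-strategy~$\pi$ in~$\M'$ that is optimal for $X^\omega$. By~\eqref{eq:good}, for each $s\in I$ it stays in~$X$ from $(s,1)$ with probability at least $\val_\varphi(s)-3\eps$.

\parg{The 1-bit strategy.}
If $(s,i)\in X$, then $i\in\{j,j+1\}$, where $j$ is the least index with $s\in K_j$. Hence $s$ and the parity of~$i$ determine~$i$. Define a strategy in~$\M$ with initial bit~$1$ as follows. In state~$s$ with bit~$b$, find the $i\equiv b\pmod2$ with $(s,i)\in X$. Flip the bit exactly when $s\in F\setminus L_i$ and, if $s$ is controlled, move as $\pi$ does at $(s,i)$. If no such~$i$ exists, keep the bit and make an arbitrary fixed choice.

As long as the lift of the run has stayed in~$X$, the bit equals the parity of the phase and this strategy agrees with~$\pi$. So from each $s\in I$ the lift stays in~$X$ with probability at least $\val_\varphi(s)-3\eps$, and all such runs are in~$\varphi$.
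\end{proof}

The result for general MDPs follows as in~\cite{KMST19}.

\begin{theorem}[\cite{KMST19}]\label{thm:general}
Let $\M$ be any countable MDP, let $F,I\subseteq S$ with $I$ finite, and let $\eps>0$. Then some deterministic 1-bit Markov strategy is $\eps$-optimal for $\Bu(F)$ from all states in~$I$.
\end{theorem}

\begin{proof}
Consider the MDP on $S\times\{0,1,\dots\}$ whose first component moves as in~$\M$ and whose second component counts the steps, with goal set $F\times\{0,1,\dots\}$. It is acyclic, and $(s,0)$ has the same value as $s$ has in~$\M$. Apply Theorem~\ref{thm:acyclic} with the initial set $I\times\{0\}$. Reading the second component as a step-counter turns the resulting strategy into the required one.
\end{proof}

\end{document}
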